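\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{^{\intercal}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{An Elementary Proof of the Validity of Two-Sample Smooth Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

\begin{abstract}
Zhou, Zheng and Zhang proposed a smooth two-sample test that maximizes over all one-dimensional projections. Their main theorem says that the multiplier bootstrap gives this test the correct asymptotic size when the dimension and the number of basis functions grow with the sample size. We give a short proof that uses no empirical process theory. Conditionally on the pooled sample, the statistic is a maximum of finitely many functions of a random subset. Azuma's inequality linearizes these functions, and a single Gaussian interpolation handles both the statistic and its bootstrap version. The result is a finite-sample bound on the error in size that requires only a Lipschitz basis. The same argument covers the univariate test.
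\end{abstract}

\noindent
{\bf Keywords}: Neyman's smooth test; Multiplier bootstrap; Permutation distribution; Stein's method; Two-sample problem

\section{Introduction}

Consider independent samples $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_m$ from unknown distributions $F$ and $G$ on $\br^p$, and the hypothesis
\[
H_0: F=G .
\]
\citet{ZZZ}, henceforth ZZZ, constructed smooth tests of $H_0$ for $p=1$ and for general $p$. The purpose of this paper is to give a simple proof of their main result, the validity of the multivariate test (their Theorem~4.3). Their theorem on the size of the univariate test comes out of the same proof. For completeness we also prove their theorem on local power, by a separate short calculation. Numbered statements of ZZZ refer to the arXiv version.

\subsection{Univariate case: $p=1$}

The smooth test of \citet{Neyman} looks for departures from uniformity along $d$ orthonormal functions $\psi_1,\ldots,\psi_d$. \citet{BGX} adapted it to two samples, with $d$ fixed, by averaging $\psi_k(F_n(Y_j))$ over $j$, where $F_n$ is the empirical distribution function of the first sample. Such averages are the linear placement statistics of \citet{OW}; see \citet{KLW} for their asymptotic normality. ZZZ take the largest of the $d$ averages in absolute value and let $d$ grow. They derive the null distribution from a second-order expansion, an exponential inequality for degenerate $U$-statistics, and the central limit theorem of \citet{CCK13}.

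Our starting point is that no expansion is needed. Read the pooled sample from left to right. The value of $F_n$ just before an observation depends only on the sample labels already seen. Up to a Riemann sum error, each average is therefore a sum of centered labels with predictable coefficients, and Azuma's inequality lets us replace these coefficients by constants.

\subsection{Multivariate case: $p\geq 2$}

In higher dimensions ZZZ also maximize over all directions of projection, and they calibrate the test by the multiplier bootstrap. They compare both statistics with the supremum of a Gaussian process. This requires entropy bounds for several function classes, maximal inequalities for one-sample and two-sample degenerate $U$-processes, a concentration inequality for empirical processes, and the coupling and anti-concentration theorems of \citet{CCK14a,CCK14b}. We know of no other proof.

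We condition instead on the $N=n+m$ pooled observations, as in the theory of permutation tests \citep{Hoeffding}. Projections order these points in at most $N^{2p}$ ways, a count of the kind made by \citet{Cover}. Uniformity over directions is then a union bound. What remains is a Gaussian approximation for a sum over a random subset, and it follows from swapping one $X$ with one $Y$.

The techniques in this last step are known. The swap is the exchangeable pair of \citet{Stein}, used through equality in law as in \citet{Rollin}. Interpolation with a smooth maximum is due to \citet{Chatterjee} and \citet{CCK13,CCK15}, and the last paper contains the anti-concentration inequality we need, up to a constant. Close relatives of our comparison lemma appear in \citet{CCKK} for Stein kernels and in \citet{FK} for exchangeable pairs with nonsingular covariance. We prove the versions we use, so that the size results depend only on three textbook facts, listed in Section~\ref{sec.lemmas}.

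\subsection{Organization of the paper}

Sections~\ref{sec.uni} and \ref{sec.multi} recall the tests. The theorems are stated in Section~\ref{sec.theory} and discussed in Section~\ref{sec.disc}. Section~\ref{sec.proofs} derives them from three lemmas, which are proved in Section~\ref{sec.lemmas}.

\medskip
\noindent
{\sc Notation.} Put $[N]=\{1,\ldots,N\}$ and $\kappa=\sqrt{N/(nm)}$, and let $\mathcal S^{p-1}$ be the unit sphere. The largest coordinate of a vector $x$ is $x^*$. For vectors and matrices, $|\cdot|_\infty$ is the largest absolute entry and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. For $h:\br^M\to\br$, let
\[
D_\ell(h)=\sup_x\sum_{s_1,\ldots,s_\ell}|\partial_{s_1}\cdots\partial_{s_\ell}h(x)| .
\]
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the constant $c_0$ in Assumption~\ref{ass}.

\section{Testing equality of two univariate distributions}
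\label{sec.uni}

Let $1,\psi_1,\ldots,\psi_d$ be orthonormal in $L_2[0,1]$. The univariate statistic and test of ZZZ are
\[
\hat\Psi(d)=\max_{k\in[d]}\bigg|\frac1{\kappa m}\sum_{j=1}^m\psi_k(F_n(Y_j))\bigg|,
\qquad
\Phi^{\rm S}_\alpha(d)=\ind\{\hat\Psi(d)\ge c_\alpha(d)\},
\]
where $c_\alpha(d)$ is the $(1-\alpha)$-quantile of the largest absolute value of $d$ independent standard normal variables.

For a twice differentiable basis, put $B_{\ell d}=\max_k\|\psi_k^{(\ell)}\|_\infty$, $\ell=0,1,2$. The trigonometric series $\psi_k(z)=\sqrt2\cos(\pi kz)$ has $B_{\ell d}=O(d^{\ell})$. The normalized Legendre polynomials have $B_{0d}=\sqrt{2d+1}$, and hence $B_{\ell d}=O(d^{2\ell+1/2})$ by Markov's inequality for polynomials.

\section{Testing equality of two multivariate distributions}
\label{sec.multi}

For $u\in\mathcal S^{p-1}$, let $F^u_n(t)=n^{-1}\sum_{i=1}^n\ind\{u\tr X_i\le t\}$. Let $e_1,\ldots,e_n$ be standard normal variables, independent of each other and of the data. The multivariate statistic and its bootstrap version are
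\begin{align*}
\hat\Psi_{\max}(d)&=\sup_{u\in\mathcal S^{p-1}}\max_{k\in[d]}\bigg|\frac1{\kappa m}\sum_{j=1}^m\psi_k(F^u_n(u\tr Y_j))\bigg|,\\
\hat\Psi^{\rm MB}_{\max}(d)&=\sup_{u\in\mathcal S^{p-1}}\max_{k\in[d]}\bigg|\frac1{\sqrt n}\sum_{i=1}^ne_i\,\psi_k(F^u_n(u\tr X_i))\bigg|.
\end{align*}
With $P_e$ denoting probability given the data, the test is
\[
\Phi^{\rm MS}_\alpha(d)=\ind\{\hat\Psi_{\max}(d)\ge\hat c_\alpha\},
\qquad
\hat c_\alpha=\inf\big\{t:P_e\big(\hat\Psi^{\rm MB}_{\max}(d)>t\big)\le\alpha\big\}.
\]

\section{Theoretical properties}
\label{sec.theory}

\begin{assumption}\label{ass}
The two samples are independent, $F$ and $G$ are absolutely continuous, and $c_0n\le m\le n$ for a constant $c_0\in(0,1]$. The functions $1,\psi_1,\ldots,\psi_d$ are orthonormal, and each $\psi_k$ is Lipschitz with constant $B$.
\end{assumption}

In the setting of ZZZ one may take $B=B_{1d}$. Define
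\[
L=\log\big(2dN^{2p}\big),\qquad \eta=\bigg(\frac{B^2L^7}{N}\bigg)^{1/8}.
\]
Each theorem below contains the theorem of ZZZ with the same number. Conditions \eqref{cond.uni} and \eqref{cond.multi} are their Assumptions~4.2 and 4.3.

\subsection{Size and power of $\Phi^{\rm S}_\alpha(d)$}

\begin{theorem}\label{thm.uni}
Let $p=1$. Under Assumption~\ref{ass},
\[
\sup_{0<\alpha<1}\big|P_{H_0}\{\Phi^{\rm S}_\alpha(d)=1\}-\alpha\big|\lesssim\eta .
\]
In particular, the left side tends to zero if $d\le m$ and
\begin{equation}\label{cond.uni}
(\log n)^{7/6}B_{0d}=o(n^{1/6}),\quad(\log n)^{3/2}B_{1d}=o(n^{1/2}),\quad(\log n)^{1/2}B_{2d}=o(n^{1/2}).
\end{equation}
\end{theorem}

\begin{remark}
Up to logarithmic factors, $\eta\to0$ allows $d$ of order $n^{1/2}$ for the trigonometric series and $n^{1/5}$ for the Legendre polynomials. Condition \eqref{cond.uni} allows $n^{1/4}$ and $n^{1/9}$.
\end{remark}

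\begin{theorem}\label{thm.power}
Let $p=1$, let Assumption~\ref{ass} hold, and fix $\alpha\in(0,1)$ and $\lambda>2$. Use the trigonometric series with $d=o(n^{1/4})$ or the Legendre polynomials with $d=o(n^{1/9})$. Suppose that $F(Y_1)$ has density $\rho$ proportional to $\exp(\sum_k\theta_k\psi_k)$, where $|\theta|_\infty=\lambda\sqrt{(\log d)/\bar n}$ and $\bar n=2nm/N$. Then $P\{\Phi^{\rm S}_\alpha(d)=1\}\to1$ as $n,d\to\infty$.
\end{theorem}

\subsection{Size of $\Phi^{\rm MS}_\alpha(d)$}

The following is the main theorem.

\begin{theorem}\label{thm.multi}
Under Assumption~\ref{ass},
\[
\sup_{0<\alpha<1}\big|P_{H_0}\{\Phi^{\rm MS}_\alpha(d)=1\}-\alpha\big|\lesssim\eta .
\]
In particular, the left side is $O\{n^{-c_1/8}(\log n)^{7/8}\}$ if, for constants $C_0,C_1>0$ and $c_1\in(0,1)$,
\begin{equation}\label{cond.multi}
d\le\min\{n,m,e^{C_0p}\},\qquad\max\big(p^7B_{1d}^2,\;pB_{2d}^2\big)\le C_1n^{1-c_1}.
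\end{equation}
\end{theorem}

\section{Discussion}
\label{sec.disc}

The proof of Theorem~\ref{thm.multi} uses neither $d\le e^{C_0p}$ nor the restriction on $B_{2d}$.

Avoiding second derivatives also bypasses a difficulty in the original argument. In Step~1 of the proof of their Proposition~7.2, ZZZ bound a quadratic Taylor remainder, multiplied by $\sqrt{nm}$, by a multiple of $B_{2d}\sqrt{p+\log n}$. Squaring the estimate in their Lemma~7.2 gives only $B_{2d}(p+\log n)$. Under \eqref{cond.multi} this need not be $o(\sqrt n)$: take the trigonometric series with $p\asymp n^{0.07}$ and $d\asymp n^{0.23}$. Theorem~\ref{thm.multi} confirms their conclusion on the whole range \eqref{cond.multi}.

Our Gaussian reference law depends on the pooled sample, which suffices for statements about size. We neither use nor reprove the intermediate approximation in ZZZ by a Gaussian process with the population covariance. No attempt has been made to optimize the exponents in $\eta$.

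\section{Proof of the main results}
\label{sec.proofs}

\subsection{Conditioning on the pooled sample}
\label{sec.cond}

Except in Section~\ref{sec.power}, we work under $H_0$. We also assume $\eta\le1$, since otherwise the bounds are trivial. Put $b=\max_k\|\psi_k\|_\infty$ and $\delta=3\sqrt{L/N}$. Each $\psi_k$ has integral zero and so vanishes at some $z_0$. Hence $|\psi_k|\le B$ and $|\psi_k(z)|^3=|\int_{z_0}^z3\psi_k^2\psi_k'|\le3B$. With the definitions of $L$ and $\eta$, this gives the following inequalities, which we use freely:
\begin{equation}\label{basic}
1\le b\le B,\quad b^3\le3B,\quad B\delta\le3,\quad p\le L\le N,\quad e^{-L}\le N^{-1}\le\min(\delta,\eta).
\end{equation}

Generate the data as follows. Draw $Z_1,\ldots,Z_N$ independently from $F$, and independently draw a uniformly distributed $n$-element subset $A$ of $[N]$. The first sample is $(Z_i)_{i\in A}$ and the second is $(Z_j)_{j\notin A}$. Almost surely no affine hyperplane contains more than $p$ of the $Z_j$. We fix such a configuration, so that only $A$ and the multipliers are random. It is enough to prove the size bounds conditionally, because their constants will not depend on the configuration.

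\begin{lemma}\label{lem.count}
A list of $K$ linear forms on $\br^p$ takes at most $(2K+1)^p$ sign vectors in $\{-,0,+\}^K$.
\end{lemma}

Both statistics depend on $u$ only through the signs of $u\tr(Z_i-Z_j)$, $i<j$. Let $\cU$ contain one unit vector for each sign vector that occurs on the sphere, so that $|\cU|\le N^{2p}$. For the univariate test take $\cU=\{1\}$. Vectors will be indexed by the pairs
\[
s=(u,\psi)\in\cU\times\{\pm\psi_1,\ldots,\pm\psi_d\},
\]
of which there are $M\le e^L$. Let $\hat a_j\in\br^M$ have coordinates $\hat a_{js}=\psi(F^u_n(u\tr Z_j))$. Indexing the multipliers by $A$, set
\[
T=\frac1{\kappa m}\sum_{j\notin A}\hat a_j,\qquad S=\frac1{\sqrt n}\sum_{i\in A}e_i\hat a_i .
\]
The test statistic is exactly $T^*$, and the bootstrap statistic is exactly $S^*$.

Let $r_u(j)\in[N]$ be the rank of $u\tr Z_j$ in the pooled sample, with ties broken by index. Define the nonrandom quantities
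\[
a_{js}(v)=\psi\Big(\frac{r_u(j)-v}{N}\Big),\qquad a_j=\int_0^1a_j(v)\,dv,\qquad
\Sigma=\frac1N\sum_{j=1}^N\int_0^1a_j(v)a_j(v)\tr dv .
\]
Then $\sum_ja_j=0$. The entry of $\Sigma$ at two indices $(u,\psi)$ and $(u,\tilde\psi)$ with the same direction is $\int_0^1\psi\tilde\psi$, so $\Sigma$ has unit diagonal. Let $\zeta$ be a centered Gaussian vector with covariance $\Sigma$, and let $H(t)=P(\zeta^*\le t)$. This function is continuous because no $\zeta_s$ has an atom.

\begin{proposition}\label{prop}
There are a number $\gamma\lesssim\eta$ and an event $\cE$, determined by $A$, such that $P(\cE^{\rm c})\le4e^{-L}$ and
\begin{align}
\sup_t|P(T^*\le t)-H(t)|&\le\gamma,\label{approx.T}\\
\sup_t|P_e(S^*\le t)-H(t)|&\le\gamma\quad\text{on }\cE.\label{approx.S}
\end{align}
\end{proposition}

The proof is in Section~\ref{sec.prop}. By continuity of $H$, both bounds also hold with ``$<t$'' in place of ``$\le t$''.

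\subsection{Proof of Theorem~\ref{thm.uni}}

When $\cU=\{1\}$, the coordinates of $\zeta$ are $d$ independent standard normal variables and their negatives. Thus $H(c_\alpha(d))=1-\alpha$, and \eqref{approx.T} gives the bound.

By the mean value theorem, every subinterval of $[0,1]$ of length $w$ contains a point at which $|\psi_k'|\le2B_{0d}/w$. Hence $B_{1d}\le2B_{0d}/w+wB_{2d}$. With $w=n^{-1/6}$, condition \eqref{cond.uni} gives $B_{1d}=o(n^{1/3})$. Since $L=O(\log n)$, it follows that $\eta\to0$. \qed

\subsection{Proof of Theorem~\ref{thm.multi}}

The critical value satisfies $P_e(S^*<\hat c_\alpha)\le1-\alpha\le P_e(S^*\le\hat c_\alpha)$. On $\cE$, \eqref{approx.S} therefore gives $|H(\hat c_\alpha)-(1-\alpha)|\le\gamma$, and so
\[
H(T^*)>1-\alpha+\gamma\ \Longrightarrow\ T^*\ge\hat c_\alpha\ \Longrightarrow\ H(T^*)\ge1-\alpha-\gamma .
\]
Each of the two outer conditions says that $T^*$ lies in a nonrandom half-line, possibly empty or all of $\br$. Since $H(\zeta^*)$ is uniform on $[0,1]$, \eqref{approx.T} yields
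\[
|P(T^*\ge\hat c_\alpha)-\alpha|\le2\gamma+P(\cE^{\rm c})\lesssim\eta .
\]
Under \eqref{cond.multi} we have $L=O(p\log n)$, and hence $\eta^8=O\{n^{-c_1}(\log n)^7\}$. \qed

\subsection{Proof of Proposition~\ref{prop}}
\label{sec.prop}

Let $\xi_j=n/N-\ind\{j\in A\}$ be the centered labels. If $\bar c$, $\bar c_A$ and $\bar c_{A^{\rm c}}$ are the averages of numbers $c_j$ over $[N]$, $A$ and $A^{\rm c}$, then
\begin{equation}\label{identity}
\sum_{j=1}^N\xi_jc_j=n(\bar c-\bar c_A)=m(\bar c_{A^{\rm c}}-\bar c)=\kappa^{-2}(\bar c_{A^{\rm c}}-\bar c_A).
\end{equation}
We need one concentration bound and one comparison bound.

\begin{lemma}\label{lem.conc}
Fix an ordering of $[N]$ and a constant $c$. Suppose that $|c_j|\le c$, and that $c_j$ depends on $A$ only through the labels of the indices preceding $j$. Then
\begin{equation}\label{conc}
\Big|\sum_{j=1}^N\xi_jc_j\Big|\le cN\delta
\end{equation}
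with probability at least $1-e^{-3L}$.
\end{lemma}

\begin{lemma}\label{lem.comp}
{\rm(i)} The function $H$ is Lipschitz with constant $2\sqrt L$.

{\rm(ii)} Let $W$ be an integrable random vector in $\br^M$ and let $\tau>0$. Suppose that
\begin{equation}\label{stein}
\big|E\{W\tr\nabla h(W)-\langle\Sigma,\nabla^2h(W)\rangle\}\big|\le\tau\{\sqrt L\,D_2(h)+D_3(h)\}
\end{equation}
for all $h\in C^3$ with bounded derivatives of orders $1$, $2$ and $3$. Then
\[
\sup_t|P(W^*\le t)-H(t)|\le38(\tau^2L^7)^{1/8}+2e^{-L}.
\]
\end{lemma}

The last bound is $\lesssim\eta$ whenever $\tau\lesssim B/\sqrt N$. We shall verify \eqref{stein}, with such a $\tau$, for a linear approximation of $T$ and for $S$.

\medskip
\noindent
{\it Step 1: the event $\cE$.} Put
\[
V_{ju}=n^{-1}\#\{i\in A:r_u(i)<r_u(j)\},
\]
which depends only on the labels preceding $j$ in the ordering $r_u$. Let $\cE$ be the event that \eqref{conc} holds for the following sequences, for all indices $s=(u,\psi)$ and $s'$ and all $r\in[N]$:
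\begin{itemize}
\item[(a)] $c_j=\ind\{r_u(j)<r\}$, with $c=1$;
\item[(b)] $c_j=a_{js}$, with $c=b$;
\item[(c)] $c_j=a_{js}a_{js'}$, with $c=b^2$;
\item[(d)] $c_j=\psi(V_{ju})-a_{js}$ truncated to $[-c,c]$, with $c=3B\delta$.
\end{itemize}
Each family has at most $e^{2L}$ members, so $P(\cE^{\rm c})\le4e^{-L}$ by Lemma~\ref{lem.conc}.

On $\cE$, (a) and \eqref{identity} give $|V_{ju}-(r_u(j)-1)/N|\le N\delta/n\le2\delta$. Hence
\begin{equation}\label{score}
|\psi(V_{ju})-a_{js}|\le3B\delta ,
\end{equation}
and the truncation in (d) has no effect.

Let $\mu_A$ and $\Sigma_A$ be the averages of $a_j$ and $a_ja_j\tr$ over $A$, and define $\mu_{A^{\rm c}}$ and $\Sigma_{A^{\rm c}}$ likewise. Since $a_j(v)-a_j$ has integral zero and entries bounded by $B/N$, we have $|\Sigma-N^{-1}\sum_ja_ja_j\tr|_\infty\le(B/N)^2$. Thus (b), (c) and \eqref{identity} give, on $\cE$,
\begin{equation}\label{moments}
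|\mu_A|_\infty\le2b\delta,\qquad|\Sigma_A-\Sigma|_\infty+|\Sigma_{A^{\rm c}}-\Sigma|_\infty\lesssim b^2\delta+(B/N)^2\lesssim B\delta .
\end{equation}

\medskip
\noindent
{\it Step 2: linearization.} At most $p$ of the points have the same projection on $u$, so
\begin{equation}\label{ties}
|\hat a_{js}-\psi(V_{ju})|\le Bp/n .
\end{equation}
As $i$ runs through $A$, $V_{iu}$ takes each of the values $0,1/n,\ldots,(n-1)/n$ once. The average of $\psi(V_{iu})$ over $A$ is therefore a Riemann sum for $\int\psi=0$, and it is at most $B/n$ in absolute value. By the last expression in \eqref{identity},
\[
\Big|T_s-\kappa\sum_j\xi_j\psi(V_{ju})\Big|\le\frac{B(p+1)}{\kappa n}.
\]
Set $W=\kappa\sum_j\xi_ja_j$. By (d), on $\cE$,
\begin{equation}\label{linear}
|T-W|_\infty\le\frac{B(p+1)}{\kappa n}+3\kappa BN\delta^2\lesssim\frac{BL}{\sqrt N}.
\end{equation}

\medskip
\noindent
{\it Step 3: one swap.} Given $A$, choose $I\in A$ and $J\notin A$ uniformly and independently. Replacing $I$ by $J$ produces another uniformly distributed subset, so $W'=W+\kappa(a_I-a_J)$ has the same law as $W$. Using \eqref{identity},
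\[
E(W'-W\mid A)=\kappa(\mu_A-\mu_{A^{\rm c}})=-\kappa^2W,\qquad
E\{(W'-W)(W'-W)\tr\mid A\}=2\kappa^2\Gamma,
\]
where $2\Gamma=\Sigma_A+\Sigma_{A^{\rm c}}-\mu_A\mu_{A^{\rm c}}\tr-\mu_{A^{\rm c}}\mu_A\tr$. Expand $0=E\{h(W')-h(W)\}$ to second order and divide by $\kappa^2$. Since $|W'-W|_\infty\le2\kappa b$, we obtain
\[
\big|E\{W\tr\nabla h(W)-\langle\Gamma,\nabla^2h(W)\rangle\}\big|\le\tfrac43\kappa b^3D_3(h)\le4\kappa B\,D_3(h).
\]
By \eqref{moments} and $|\mu_{A^{\rm c}}|_\infty\le b$, we have $|\Gamma-\Sigma|_\infty\lesssim B\delta$ on $\cE$. Everywhere, $|\Gamma-\Sigma|_\infty\le3b^2\le9B$. Hence $E|\Gamma-\Sigma|_\infty\lesssim B\delta$, and $W$ satisfies \eqref{stein} with $\tau\lesssim B/\sqrt N$. The two parts of Lemma~\ref{lem.comp} and \eqref{linear} now give
\[
\sup_t|P(T^*\le t)-H(t)|\lesssim\eta+\sqrt L\,\frac{BL}{\sqrt N}+P(\cE^{\rm c})\lesssim\eta ,
\]
which is \eqref{approx.T}.

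\medskip
\noindent
{\it Step 4: the bootstrap.} Fix $A$ in $\cE$. Then $S$ is centered Gaussian with covariance $\hat\Sigma=n^{-1}\sum_{i\in A}\hat a_i\hat a_i\tr$. By \eqref{score} and \eqref{ties}, $\Delta:=\max_i|\hat a_i-a_i|_\infty\lesssim B\delta\le3$. By \eqref{moments}, $|\Sigma_A|_\infty\lesssim1$. The Cauchy--Schwarz inequality gives
\[
|\hat\Sigma-\Sigma_A|_\infty\le2\Delta|\Sigma_A|_\infty^{1/2}+\Delta^2\lesssim B\delta ,
\]
so $|\hat\Sigma-\Sigma|_\infty\lesssim B\delta$. Gaussian integration by parts shows that $E_e\{S\tr\nabla h(S)\}=E_e\langle\hat\Sigma,\nabla^2h(S)\rangle$. Thus $S$ satisfies \eqref{stein} under $P_e$ with $\tau\lesssim B/\sqrt N$, and Lemma~\ref{lem.comp}(ii) gives \eqref{approx.S}. \qed

\subsection{Proof of Theorem~\ref{thm.power}}
\label{sec.power}

Choose $k$ with $|\theta_k|=t:=|\theta|_\infty=\lambda\kappa\sqrt{(\log d)/2}$, and put $\psi=\psi_k$ and $g=\sum_\ell\theta_\ell\psi_\ell$. For either basis,
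\[
dB_{0d}\,t\to0,\qquad dB_{0d}B_{1d}+B_{2d}=o(\sqrt n),\qquad\sqrt n\,t\to\infty .
\]
We have $\|g\|_\infty\le dB_{0d}t$, $\int g=0$ and $\int g^2\le dt^2$. From $e^g=1+g+O(g^2)$ it follows that
\[
\|\rho-1\|_\infty=O(dB_{0d}t),\qquad\int\psi\rho=\theta_k+O(B_{0d}dt^2)=\theta_k+o(t).
\]

Let $U_i=F(X_i)$ and $R(z)=n^{-1}\sum_i\ind\{U_i\le z\}-z$, so that $E\int R^2\le1/n$. Almost surely $F_n(Y_j)=F(Y_j)+R(F(Y_j))$. Given the first sample, $\hat\psi=m^{-1}\sum_j\psi(F_n(Y_j))$ is thus an average of independent terms with second moment $O(1+B_{1d}^2\int R^2)=O_P(1)$. By Chebyshev's inequality and Taylor's formula,
\begin{align*}
\hat\psi&=\int_0^1\psi(z+R(z))\rho(z)\,dz+O_P(n^{-1/2})\\
&=\int\psi\rho+\int\psi'R+\int\psi'R\,(\rho-1)+O_P\big(B_{2d}/n+n^{-1/2}\big).
\end{align*}
The second integral equals $-n^{-1}\sum_i\psi(U_i)=O_P(n^{-1/2})$, and the third is $O_P(dB_{0d}B_{1d}t/\sqrt n)$. Hence $\hat\psi=\theta_k+o_P(t)$, and
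\[
\hat\Psi(d)\ge|\hat\psi|/\kappa=\{\lambda/2+o_P(1)\}\sqrt{2\log d}.
\]
A union bound gives $c_\alpha(d)\le\sqrt{2\log(2d/\alpha)}$. Since $\lambda>2$, the test rejects with probability tending to one. \qed

\section{Proof of technical lemmas}
\label{sec.lemmas}

We use three standard facts.
\begin{itemize}
\item Azuma's inequality \citep{Azuma}: a sum of $N$ martingale differences, each bounded by $c$ in absolute value, exceeds $x>0$ in absolute value with probability at most $2e^{-x^2/(2Nc^2)}$.
\item Gaussian integration by parts: if $\zeta$ is centered Gaussian with any covariance $\Sigma$, and $f\in C^1$ has bounded gradient, then $E\{\zeta_sf(\zeta)\}=\sum_r\Sigma_{sr}E\,\partial_rf(\zeta)$.
\item If $\zeta_1,\ldots,\zeta_M$ are standard normal, with any dependence, then $E|\zeta|_\infty\le\sqrt{2\log(2M)}$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem.count}}

The claim is clear if $K=0$ or $p=0$, and we use induction on $K$. The signs of the first $K-1$ forms divide $\br^p$ into at most $(2K-1)^p$ convex cells. We may assume that the last form is nonzero. It splits a cell only if the cell meets its kernel, and then into at most three parts. The kernel has dimension $p-1$, so it meets at most $(2K-1)^{p-1}$ cells. The total is at most $(2K-1)^p+2(2K-1)^{p-1}\le(2K+1)^p$. \qed

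\subsection{Proof of Lemma~\ref{lem.conc}}

Set $c_j=0$ on label histories that cannot occur when $|A|=n$. Suppose first that the indices are put in $A$ independently, each with probability $n/N$. In the given order the $\xi_jc_j$ are then martingale differences bounded by $c$, so \eqref{conc} fails with probability at most $2e^{-9L/2}$. Conditioning on $|A|=n$ gives the uniform distribution. This event has probability at least $1/(N+1)$, because $n$ is the mode of the binomial law of $|A|$. The conditional probability of failure is therefore at most $2(N+1)e^{-9L/2}$. This is at most $e^{-3L}$, as $2(N+1)\le2N^2\le e^L$. \qed

\subsection{Proof of Lemma~\ref{lem.comp}}

For $\beta>0$ and $t\in\br$, define
\[
\phi_t(x)=\frac1\beta\log\Big(e^{\beta t}+\sum_se^{\beta x_s}\Big),\qquad
f_t(x)=\frac{d}{dt}\phi_t(x)=\Big(1+\sum_se^{\beta(x_s-t)}\Big)^{-1}.
\]
The partial derivatives $q_s=\partial\phi_t/\partial x_s$ are positive and have sum $q=1-f_t<1$. They satisfy
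\[
\partial_rq_s=\beta q_s(\ind\{r=s\}-q_r),\qquad\frac d{dt}f_t=\beta q(1-q).
\]
The first formula gives $D_2(\phi_t)\le2\beta$ and, after one more differentiation, $D_3(\phi_t)\le6\beta^2$.

\medskip
\noindent
(i) Integrating by parts and using $\Sigma_{ss}=1$ and $\Sigma_{sr}\le1$, we get
\[
2\sqrt L\ge E|\zeta|_\infty\ge E\sum_s\zeta_sq_s(\zeta)=\beta E\Big(q-\sum_{s,r}\Sigma_{sr}q_sq_r\Big)\ge\beta E(q-q^2)=\frac d{dt}Ef_t(\zeta).
\]
So the increasing function $t\mapsto Ef_t(\zeta)$ is Lipschitz with constant $2\sqrt L$. It converges pointwise to $H$ as $\beta\to\infty$, because $\zeta^*$ has no atoms.

\medskip
\noindent
(ii) We may assume that $\omega:=(\tau^2L^7)^{1/8}\le1$ and that $\zeta$ is independent of $W$. Take $\varepsilon=\omega/\sqrt L$ and $\beta=2L/\varepsilon\ge\sqrt L$. For $0<v<1$, let $h_v(x)=v^{-1}E\phi_t(\sqrt v\,x+\sqrt{1-v}\,\zeta)$, so that $D_2(h_v)\le2\beta$ and $D_3(h_v)\le6\beta^2$. Integration by parts in $\zeta$ gives
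\[
\frac d{dv}E\phi_t\big(\sqrt v\,W+\sqrt{1-v}\,\zeta\big)=\frac12E\{W\tr\nabla h_v(W)-\langle\Sigma,\nabla^2h_v(W)\rangle\}.
\]
Integrating over $v$ and applying \eqref{stein}, we obtain for every $t$
\[
|E\phi_t(W)-E\phi_t(\zeta)|\le4\tau\beta^2=16\omega\varepsilon .
\]
Since $f_t$ increases with $t$, we have $f_t\le(\phi_{t+\varepsilon}-\phi_t)/\varepsilon\le f_{t+\varepsilon}$. Consequently
\[
Ef_t(W)\le Ef_{t+\varepsilon}(\zeta)+32\omega .
\]
Moreover, $Me^{-\beta\varepsilon}\le e^{-L}$ implies
\[
\ind\{x^*\le t-\varepsilon\}-e^{-L}\le f_t(x)\le\ind\{x^*\le t+\varepsilon\}+e^{-L}.
\]
The last two displays give $P(W^*\le t)\le H(t+3\varepsilon)+32\omega+2e^{-L}$. Exchanging $W$ and $\zeta$ gives $P(W^*\le t)\ge H(t-3\varepsilon)-32\omega-2e^{-L}$. Finally, $|H(t\pm3\varepsilon)-H(t)|\le6\omega$ by (i). \qed

\end{document}
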